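# Exponential suppression of exciton quasi-condensation by the moiré potential for arbitrary repulsive interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the temperatures at which interlayer excitons can quasi-condense in a moiré potential, starting from the two-dimensional many-body Hamiltonian in continuous space. We make no single-band or mean-field approximation, and the lattice need not be periodic. The controlling quantity is the tunnelling action $S(\mu)$ between neighbouring wells, evaluated at the chemical potential. When this action is large we prove, at any filling, that spatial coherence decays exponentially at all temperatures above a threshold of order $e^{-S(\mu)}$, up to a polynomial factor. We also prove that the zero-temperature superfluid fraction is at most $\pi^2\mu/[4E_R\sinh^2(S(\mu)/2)]$, with $E_R$ the recoil energy. Gross–Pitaevskii theory attains this exponent, and then exceeds the usual effective-mass estimate by an exponentially large factor. For a model MoSe$_2$/WSe$_2$ bilayer twisted by $1^\circ$ at $10^{11}$ cm$^{-2}$, our bound and the Nelson–Kosterlitz relation exclude superfluidity above 56 mK.

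*Introduction* – Interlayer excitons in transition metal dichalcogenide bilayers are long-lived dipolar bosons, and candidates for superfluidity at accessible temperatures [1]. Lagoin and Dubin [2] pointed out that the moiré potential works against this goal. They computed the effective mass $m^*$ of one exciton in a one-dimensional sinusoidal lattice and found that it grows exponentially with the depth. Inserting it into the Berezinskii–Kosterlitz–Thouless temperature, $T_{BKT}\propto n/m^*$, they concluded that directly stacked bilayers are superfluid only at millikelvin temperatures or below.

This estimate is not a bound, because repulsion screens a lattice potential [3]. Brem and Malic [4] found in a self-consistent calculation that moiré excitons delocalise between $10^{11}$ and $10^{12}$ cm$^{-2}$, the very densities of interest. Moiré Bose–Hubbard models [2,5] include interactions, but in a fixed band that cannot describe this screening.

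Existing rigorous results do not settle the matter. The stiffness bounds of Leggett and Saslow [6,7], recently tested in two-dimensional lattices [8], need the interacting density profile as an input. In continuous space, the exponential decay of coherence proved in Ref. [9] applies to dilute gases, by comparison with an ideal gas whose chemical potential lies below its spectrum. Results at general filling [10] start from a lattice Hamiltonian.

Here we show that the exponential suppression holds for the full many-body problem, provided that tunnelling is evaluated at the chemical potential. We first bound the exciton density under the barriers and deduce a closed-form bound on the stiffness. We then prove directly that quasi-long-range order is absent above an exponentially small temperature. To our knowledge, both bounds are new.

*Moiré potential and tunnelling action* – We treat excitons as single-component bosons of mass $m$, in equilibrium in a bounded region $\Lambda$. With $k_B=1$, $\beta=1/T$ and $\kappa=\hbar^2/2m$, the Hamiltonian is

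$$H=\sum_i\left[-\kappa\nabla_i^2+V(x_i)-\mu\right]+\sum_{i<j}v(x_i-x_j).\tag{1}$$

The momentum offset caused by the twist is a constant gauge field, and we omit it.

The wells are centred at points $R_i$ whose mutual distances are at least $a$, the moiré period. Let $B_x$ be the disc of radius $a/2$ around $x$. Let $r$ be the distance to the nearest centre, capped at $a/2$. We assume that $V$ is bounded and that

$$V(x)\ge u(r),\tag{2}$$

where $u$ is continuous and nondecreasing, with $u(0)=0$. Twist disorder and strain are therefore allowed. We write $V_s=u(a/2)$, $E_R=\pi^2\kappa/a^2$ and $s=V_s/E_R$.

The interaction satisfies $v\ge0$ everywhere and $v\ge v_0>0$ for $|x|\le a$, as dipolar repulsion does. We may take $v_0\le E_R$. Raising $V$ preserves Eq. (2), so $\mu$ can be replaced below by any upper bound on it. We take $\mu\ge0$.

For $0\le E<V_s$, and with $y_+=\max(y,0)$, we define

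$$p(r)=\sqrt{\frac{(u(r)-E)_+}{\kappa}},\qquad d(r)=\int_0^r p,\qquad S(E)=2d(a/2).\tag{3}$$

We also set $q=p(a/2)$ and $W=(E-u)_+$. A "well" is the part of a disc $B_{R_i}$ where $W>0$.

Consider the triangular potential of depth $V_0$,

$$V=\tfrac29V_0\Big(3-\sum_{j=1}^3\cos G_j\cdot x\Big),\qquad |G_j|=G=\frac{4\pi}{\sqrt3a}.$$

At an angle $\vartheta$ from a bond, the sum of cosines is $3J_0(Gr)+6\sum_{l\ge1}J_{6l}(Gr)\cos6l\vartheta$. For $r\le a/2$ every $J_{6l}(Gr)$ with $l\ge1$ is nonnegative, so $V$ is lowest along the bonds. There is no local minimum outside the discs. Hence Eq. (2) holds with $u=V_s\sin^2(\pi r/a)$, where $V_s=8V_0/9$ is the saddle energy. In terms of complete elliptic integrals,

$$S(E)=2\sqrt s\,\left[\mathbf E(k)-(1-k^2)\mathbf K(k)\right],\qquad k^2=1-E/V_s.\tag{4}$$

One construction will be used twice. Let $\zeta(r)$ be convex and nondecreasing, with $\zeta(0)=0$ and $\zeta(a/2)=a/2$. Given a unit vector $\hat k$, set

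$$\theta_\zeta=\hat k\cdot R_i+\zeta(r)\cos\vartheta\ \text{ in }B_{R_i},\qquad \theta_\zeta=\hat k\cdot x\ \text{ elsewhere},$$

where $\vartheta$ is now measured from $\hat k$. This function is continuous. Convexity gives $\zeta/r\le\zeta'$ and $\zeta'(a/2)\ge1$, so everywhere

$$|\nabla\theta_\zeta|\le\zeta'(r).\tag{5}$$

*Exciton density under the barriers* – Let $\gamma(x,y)=\langle\psi^\dagger(x)\psi(y)\rangle$, and let $\rho$ and $\rho_2$ be the one- and two-body densities. Take a Lipschitz function $0\le\chi\le1$ that vanishes outside a region $D$. Let $Z_D=\mathrm{Tr}\,e^{\beta\kappa\nabla^2}$ in $D\cap\Lambda$, with Dirichlet conditions on any boundary. For every $\Delta\ge0$ and $E=\mu+\Delta$, we claim that

$$\int\left[(V-E)\chi^2-\kappa|\nabla\chi|^2\right]\rho+\iint\chi^2(x)\,v(x-y)\,\rho_2(x,y)\le Te^{-\Delta/T}Z_D.\tag{6}$$

This is a thermal counterpart of the Hoffmann-Ostenhof inequality for $\sqrt\rho$ [11], which we shall use in the manner of Agmon [12].

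We may assume that $v$ is bounded. Indeed, when a cutoff on $v$ is removed, the Feynman–Kac weights decrease monotonically, so $\rho$ and $\gamma$ converge. None of our bounds depends on the cutoff.

We start from the energy–entropy balance inequality [13],

$$\langle A^\dagger[A,H]\rangle\le T\langle A^\dagger A\rangle\ln\frac{\langle AA^\dagger\rangle}{\langle A^\dagger A\rangle}.$$

It is Jensen's inequality for $e^{\beta(E_n-E_l)}$, averaged over pairs of eigenstates with weights proportional to $e^{-\beta E_n}|A_{ln}|^2$.

Let $f_j$ be the real eigenfunctions of $-\kappa\nabla^2+\Delta$ in $D\cap\Lambda$, with eigenvalues $\epsilon_j\ge0$. Choose $A_j=\int\chi f_j\psi$ and set $n_j=\langle A_j^\dagger A_j\rangle$, so that $\langle A_jA_j^\dagger\rangle\le n_j+1$. For $\alpha\ge0$,

$$n\ln(1+1/n)\le\alpha n+e^{-\alpha}.$$

To see this, put $y=\ln(1+1/n)$. The inequality becomes $y-\alpha\le e^{y-\alpha}-e^{-\alpha}$, which follows from $e^z\ge1+z$. Taking $\alpha=\beta\epsilon_j$ and summing over $j$ gives

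$$\int\chi^2\langle\psi^\dagger[\psi,H]\rangle\le\mathrm{Tr}\left[(-\kappa\nabla^2+\Delta)\chi\gamma\chi\right]+Te^{-\Delta/T}Z_D .$$

The left side is real. After integration by parts it equals

$$\mathrm{Tr}\left[(-\kappa\nabla^2+V-\mu)\chi\gamma\chi\right]-\kappa\int|\nabla\chi|^2\rho+\iint\chi^2v\rho_2 .$$

The kinetic terms cancel, which proves Eq. (6).

*Exciton stiffness in a moiré potential* – Let $\Lambda$ be a torus. The stiffness $\Upsilon$ is the second derivative of the grand potential per unit area with respect to a uniform phase gradient along $\hat k$. Without a lattice and at $T=0$, it equals $2\kappa n$, where $n$ is the mean density.

**Result 1.** *For $\Delta\ge0$, $E=\mu+\Delta<V_s$ and $S=S(E)$, in the thermodynamic limit,*

$$\Upsilon\le2\kappa n\,f(E)+\frac{\pi T^2}{8E_R}e^{-\Delta/T}\coth^2\frac S2,\qquad f(E)=\frac{\pi^2E}{4E_R\sinh^2(S/2)}.\tag{7}$$

*In particular, the superfluid fraction $f_s=\Upsilon/2\kappa n$ at $T=0$ is at most $f(\mu)$.*

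To prove it, we imprint a phase on the Gibbs state and use the variational principle [6,7]. The mean current vanishes by time-reversal symmetry, so

$$\Upsilon\le\frac{2\kappa}{|\Lambda|}\int|\nabla\theta|^2\rho$$

whenever $\theta-\hat k\cdot x$ is periodic.

Let $\sigma(r)=S/2-d(r)$. In Eq. (6) take $D=\Lambda$ and $\chi=\operatorname{sech}\sigma$, and drop the interaction term. We have $V-E\ge\kappa p^2-W$ and $|\nabla\chi|=p\operatorname{sech}\sigma\tanh\sigma$. In the wells, $\sigma=S/2$ and $W\le E$. Since $Z_\Lambda/|\Lambda|\to T/4\pi\kappa$, we obtain

$$\frac{\kappa}{|\Lambda|}\int p^2\operatorname{sech}^4\!\sigma\;\rho\le nE\operatorname{sech}^2\frac S2+\frac{T^2e^{-\Delta/T}}{4\pi\kappa}.$$

Now choose $\theta=\theta_\zeta$ with

$$\zeta=\frac a2\left[1-\frac{\tanh\sigma}{\tanh(S/2)}\right],\qquad \zeta'=\frac a2\coth\frac S2\;p\operatorname{sech}^2\sigma .$$

This $\zeta'$ is nondecreasing, so Eq. (5) applies. Its square is proportional to the weight in the preceding inequality, and Eq. (7) follows.

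We now use the Nelson–Kosterlitz relation [14], according to which a superfluid has $T\le\pi\Upsilon/2$. The choice $\theta=\hat k\cdot x$ gives $T\le T_0=\pi\kappa n$, so that $T/E_R\le na^2/\pi$. Equation (7) with $\Delta=0$ then yields

$$T_{BKT}\le\frac{T_0\,f(\mu)}{1-\frac{\pi}{16}na^2\coth^2[S(\mu)/2]},\tag{8}$$

whenever the denominator is positive. At higher fillings one keeps $\Delta>0$.

The exponent in Eq. (7) is attained in mean-field theory. Consider the Gross–Pitaevskii ground state $\Psi>0$ in the triangular potential. Absorbing the contact coupling into $\Psi$, it obeys $\kappa\nabla^2\Psi=(V-\mu+\Psi^2)\Psi$. Its superfluid fraction is exactly the minimum over $\theta$ of $\int\Psi^2|\nabla\theta|^2/\int\Psi^2$ [8]. For fixed $V$ and $0<\mu<V_s$, we claim that

$$\ln f_s=-S(\mu)\,[1+o(1)]\qquad\text{as }\kappa\to0.\tag{9}$$

Multiplying the equation by $\chi^2\Psi$ and integrating gives the inequality used above with $T=\Delta=0$. Hence $f_s\le f(\mu)$.

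For the lower bound, use coordinates $(X,Y)$ with a row of wells on $Y=0$. Fix a small $\varepsilon>0$, and choose $\ell$ such that $V(X,Y)\le V(X,0)+\varepsilon$ for $|Y|\le\ell$. Take a smooth even function $\Phi$ on $[-a/2,a/2]$, nondecreasing in $|X|$, with $\Phi(0)=0$ and

$$\Phi'^2\ge V(X,0)-\mu+3\varepsilon .$$

It can be chosen so that $2\Phi(a/2)\to\sqrt\kappa\,S(\mu)$ as $\varepsilon\to0$. Extend it periodically and set

$$\Psi_-=\sqrt\varepsilon\,e^{-\Phi/\sqrt\kappa}\cos(\pi Y/2\ell),\qquad |Y|\le\ell .$$

For small $\kappa$, we have $\kappa\nabla^2\Psi_-\ge(V-\mu+\Psi_-^2)\Psi_-$, and the kinks of $\Psi_-$ at $X=\pm a/2$ are convex.

Suppose that $\Psi_-/\Psi$ had a maximum $c>1$. It could not lie on a convex kink, so $\nabla^2(c\Psi)\ge\nabla^2\Psi_-$ there. But the equation gives the opposite strict inequality, because $\Psi<\Psi_-$ at that point. Therefore $\Psi\ge\Psi_-$.

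Each row thus carries a strip of width $\ell$ in which $\Psi^2\ge\frac\varepsilon2e^{-2\Phi(a/2)/\sqrt\kappa}$. For $\hat k$ along the row, the mean of $|\nabla\theta|^2$ on each line of this strip is at least 1. The maximum principle also gives $\Psi^2\le\mu$. Letting $\kappa\to0$ and then $\varepsilon\to0$ proves Eq. (9).

The same upper bound applies to the ideal gas at the bottom of its band, and gives $\ln(m/m^*)\le-S(0)[1+o(1)]$. In the regime of Eq. (9), the bare effective mass therefore underestimates the stiffness exponentially, with an exponent of at least $S(0)-S(\mu)$ to leading order.

*Quasi-condensate vs. normal gas of interlayer excitons* – We now dispense with the Nelson–Kosterlitz relation and bound the coherence itself. Let $\Lambda$ be any bounded domain with Dirichlet conditions. Fix $\Delta>0$ with $E=\mu+\Delta<V_s$ and $S=S(E)>4$, and define

$$N_0=1+\frac{7(\mu+E_R)}{v_0},\qquad \bar N=N_0+\frac{2T}{\sqrt{E_Rv_0}},$$

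$$\eta_0=161\,s\,\frac E\Delta\,e^{-S},\qquad\eta=\eta_0\left(1+\frac{11E\bar N}{T}\right).\tag{10}$$

**Result 2.** *If $\eta<1$ and $0<a/\xi<\min\{\ln(1/\eta),\,S-4\}$, then*

$$\int_{B_x}\int_{B_y}\gamma\le Ce^{-|x-y|/\xi},\tag{11}$$

*with $C$ independent of $\Lambda$, $x$ and $y$.*

Since $\gamma\ge0$, this excludes quasi-long-range order. As soon as $\eta_0(1+22E/\sqrt{E_Rv_0})\le1/2$, the condition $\eta<1$ holds at every temperature above $T_*=22\eta_0EN_0$.

Take $\Delta=E_R$. Equation (3) gives $S(\mu)-S(\mu+E_R)\le\pi$, so

$$T_*\le 10^5\,sN_0\,\frac{(\mu+E_R)^2}{E_R}\,e^{-S(\mu)}.\tag{12}$$

At fixed $\mu/V_s$, the action grows as $\sqrt s$, while the prefactor is polynomial in $s$ and $V_s/v_0$.

The proof extracts from an exciton worldline a self-avoiding walk on the wells, in the spirit of Fisher's bound for the Ising model [15]. The difficulty is that $\mu$ may lie above the bottom of the band, so the interaction cannot be dropped along the whole line. We drop it only under the barriers. There are five steps.

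(i) *Flights under the barriers.* Let $P_t$ be the kernel of $e^{-t(-\kappa\nabla^2+V+W-\mu)}$ in $\Lambda$. Then $P_t\le e^{-\Delta t}e^{-t\mathcal L}$ pointwise, where $\mathcal L=-\kappa\nabla^2+\kappa p^2$ acts in the whole plane.

Set $\phi=(S/a)\theta_\zeta$ with $\zeta=a\,d(r)/S$. By Eq. (5), $|\nabla\phi|\le p\le q$. We claim that, whenever $\phi(z)-\phi(z')\ge1$,

$$P_t(z,z')\le\frac{eq^2}{\pi}\,e^{-\Delta t}\,e^{-[\phi(z)-\phi(z')]}.\tag{13}$$

We follow Davies' method [16]. Truncate $\phi$ to the range between $\phi(z')$ and $\phi(z)$. The Hermitian part of $e^\phi\mathcal Le^{-\phi}$ is $\mathcal L-\kappa|\nabla\phi|^2\ge0$, so $e^\phi e^{-t\mathcal L}e^{-\phi}$ is a contraction on $L^2$. Let $t_0=1/(4\kappa q^2)$.

For $t\ge2t_0$, split off a time $t_0$ at each end and bound these two factors by the free heat kernel. The Cauchy–Schwarz inequality gives the prefactor

$$(q^2/\pi)^2\int e^{2q|z|-2q^2|z|^2}\,dz\le eq^2/\pi ,$$

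where we used $2q|z|\le1+q^2|z|^2$.

For $t<2t_0$, put $\alpha=t_0/t>1/2$ and $y=q|z-z'|\ge\phi(z)-\phi(z')\ge1$. The free kernel is $(q^2/\pi)\alpha e^{-\alpha y^2}$, and

$$\alpha e^{-\alpha y^2}\le\frac{2}{ey^2}\,e^{-y^2/4}\le2e^{-y}.$$

This proves Eq. (13).

In well $i$, $\phi$ equals $(S/a)\hat k\cdot R_i$. Choosing $\hat k$ along $R_i-R_j$, we find between two different wells

$$P_t\le A_{ij}e^{-\Delta t},\qquad A_{ij}=\frac{eq^2}{\pi}e^{-S|R_i-R_j|/a}.$$

Moreover $|\phi(z)-(S/a)\hat k\cdot z|\le S/2$ everywhere. We use Eq. (13) for $|x-z'|\ge2a$, and $\int P_t\,dz\le e^{-\Delta t}$ otherwise. This gives

$$\int_{B_x}P_t(z,z')\,dz\le C e^{-\Delta t}e^{-S|x-z'|/a}.\tag{14}$$

(ii) *Occupation of the wells.* Suppose that $V$ is lowered anywhere by at most $w=T/\bar N$, and note that $w\le E_R/2$. We show that the mean number of excitons in any disc $B_x$ is still at most $\bar N$.

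Let $N_*$ be the largest such mean, attained at $x$. In Eq. (6) take $\Delta=0$, and let $\chi$ fall linearly from 1 on $B_x$ to 0 at distance $a$ from $x$. Its support is covered by seven discs of radius $a/2$, and $Z_D\le a^2T/4\kappa$. The interaction term is at least $v_0N_*(N_*-1)$. Hence

$$v_0N_*(N_*-1)\le7\left(\mu+w+\frac{4\kappa}{a^2}\right)N_*+\frac{a^2T^2}{4\kappa}.$$

Since $w+4\kappa/a^2\le E_R$, we get $N_*\le N_0+\pi T/(2\sqrt{E_Rv_0})\le\bar N$.

(iii) *Correlations at unequal times.* Let $\|W\|_1$ and $\|W\|_2$ be the norms of $W$ over one well. For $L$ distinct wells, define $c_l=\int_{\text{well }l}W\psi/\|W\|_2$, with $c_{L+1}=c_1$. With $\delta=\Delta/2$ and imaginary times taken modulo $\beta$, we claim that

$$\mathcal C_L=\Big\langle\mathcal T\prod_{l=1}^L\int_0^\beta\! d\tau\int_0^\infty\! dt\;\delta e^{-\delta t}\,c_{l+1}^\dagger(\tau+t)\,c_l(\tau)\Big\rangle\le(4e\beta\bar N)^L,\tag{15}$$

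where $\mathcal T$ denotes time ordering.

We generate the retarded kernels with auxiliary oscillators $b_l$:

$$H_\lambda=H+\sum_l\left[\delta\,b_l^\dagger b_l-\sqrt{\lambda\delta}\,\big(b_l^\dagger c_l+c_{l+1}^\dagger b_l\big)\right].$$

Every term in the Dyson series of $\mathrm{Tr}\,e^{-\beta H_\lambda}$ is nonnegative, because $e^{-\tau H}$ has a nonnegative kernel and $W\ge0$. The term in which each of the $2L$ vertices occurs once is $\lambda^L\mathcal C_LZz_\delta^L$. Here $Z=\mathrm{Tr}\,e^{-\beta H}$ and $z_\delta=(1-e^{-\beta\delta})^{-1}$.

Next,

$$\mathrm{Tr}\,e^{-\beta H_\lambda}\le\mathrm{Tr}\,e^{-\beta(H_\lambda+H_\lambda^\dagger)/2}.$$

This follows from the Trotter formula and Hölder's inequality for traces. We apply them at fixed total number of excitons and oscillator quanta, where the coupling is bounded.

In the Hermitian part, $b_l$ couples to $\bar c_l=(c_l+c_{l+1})/2$. Completing a square gives

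$$\sqrt{\lambda\delta}\,(b_l^\dagger\bar c_l+\bar c_l^\dagger b_l)\le\tfrac\delta2\,b_l^\dagger b_l+2\lambda\,\bar c_l^\dagger\bar c_l .$$

Also $\sum_l\bar c_l^\dagger\bar c_l\le\sum_lc_l^\dagger c_l\le\hat N$, the number of excitons in the $L$ discs. Therefore

$$\lambda^L\mathcal C_LZz_\delta^L\le z_{\delta/2}^L\,\mathrm{Tr}\,e^{-\beta(H-2\lambda\hat N)}.$$

Choose $2\lambda=w=T/\bar N$. By step (ii), the logarithmic derivative of the last trace with respect to $2\lambda$ is at most $\beta L\bar N$ throughout $[0,w]$. The trace is thus at most $Ze^L$. Since $z_{\delta/2}/z_\delta\le2$, Eq. (15) follows.

(iv) *Worldlines.* In the Feynman–Kac representation [17], $\gamma$ is a sum over one open Brownian line, of duration $\beta,2\beta,\dots$, in a gas of closed loops. The line has weight $e^{-\int(V-\mu)}$, and all paths interact through $v$ at equal times modulo $\beta$. Likewise, a time-ordered correlator of $L$ creation and $L$ annihilation operators is a sum over $L$ open lines, with all pairings and windings. All weights are nonnegative.

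On the open line, write $V=(V+W)-W$ and expand $e^{\int W}$. This places marks on the line, each lying in a well and carrying a weight $W\,d\tau$. Let $i_1$ be the well of the first mark, and follow the line to its *last* mark in that well. Let $i_2$ be the well of the next mark, and repeat.

We obtain distinct wells $i_1,\dots,i_M$, with $M\ge0$, and the line is cut into $M$ stays and $M+1$ flights. A flight has no mark in its interior. A stay begins and ends at a mark in the same well, and is either a single mark or extended.

We now increase the weight in two ways. First, we drop all interactions of the flights, which is allowed because $v\ge0$. Each flight then becomes $P_t$. Second, we drop all constraints on the marks inside extended stays. Summing over these marks restores the potential $V$ there.

The bounds of step (i) do not depend on where the marks lie within their wells, so these positions can be integrated. A single mark gives at most $\|W\|_1$. An extended stay gives $\|W\|_2^2$, and becomes an interacting line created by $c_l^\dagger$ and annihilated by $c_l$.

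It remains to integrate over times. Join the end of the line to its beginning, and average the time of this junction over $[0,\beta]$, which gives a factor $T$. If $L\ge1$ stays are extended, the flights form $L$ runs between them, in cyclic order. As variables we take the starting time of each run modulo $\beta$, the durations of the flights, and the windings of the stays. The Jacobian is 1. A run of $j$ flights with total duration $t$ has weight

$$\frac{t^{j-1}}{(j-1)!}e^{-\Delta t}\le\delta^{-j}\,\delta e^{-\delta t}.$$

The stays supply one of the pairings in $\mathcal C_L$, so the result is at most $T\delta^{-M-1}\mathcal C_L$. If $L=0$, summing over the total duration gives at most $\delta^{-M-1}\delta/(e^{\beta\delta}-1)\le T\delta^{-M-1}$.

We apply Eq. (15) and sum over the two kinds of stay:

$$\int_{B_x}\int_{B_y}\gamma\le\frac T\delta\sum_{M\ge0}\Big(\frac F\delta\Big)^M\sum_{i_1,\dots,i_M}A_{xi_1}A_{i_1i_2}\cdots A_{i_My},\tag{16}$$

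$$F=\|W\|_1+4e\beta\bar N\|W\|_2^2 .$$

By Eq. (14), the end factors obey $A_{xi}\le Ce^{-S|x-R_i|/a}$. The term $M=0$ likewise contains $A_{xy}\le Ce^{-S|x-y|/a}$.

(v) *Summation.* The discs are disjoint, so at most $4t(t+1)$ other centres lie within a distance $ta$ of a given one, for $t\ge1$. For $S'\ge4$ this gives

$$\sum_{j\ne i}e^{-S'|R_i-R_j|/a}\le\left(8+\frac{12}{S'}+\frac{8}{S'^2}\right)e^{-S'}\le12e^{-S'}.$$

We also have $\|W\|_1\le\pi a^2E/4$, $\|W\|_2^2\le\pi a^2E^2/4$ and $a^2q^2\le\pi^2s$. Taking $S'=S-a/\xi$, and using $6e\pi^2<161$ and $4e<11$, we find

$$\frac F\delta\sum_{j\ne i}A_{ij}\,e^{|R_i-R_j|/\xi}\le\eta\,e^{a/\xi}<1 .$$

The triangle inequality extracts a factor $e^{-|x-y|/\xi}$ from every term of Eq. (16). What remains is bounded by a convergent geometric series. This proves Result 2.

*Discussion* – Experiments usually fix the density, and $\mu$ can then be bounded without solving the problem. Take any trial state of density $n'>n$ and energy $\epsilon'$ per exciton. The pressure is at least $n'(\mu-\epsilon')$. Because $V,v\ge0$, the free energy per unit area is at least the ideal-gas minimum $-\pi T^2/24\kappa$, so the pressure is at most $\mu n+\pi T^2/24\kappa$. Thus

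$$\mu\le\frac{n'\epsilon'+\pi T^2/24\kappa}{n'-n}.\tag{17}$$

Let us deepen the triangular potential at fixed density, fixed dipolar interaction and bounded temperature. Place enough excitons in each well to have $n'>n$, in fixed and mutually separated orbitals within a distance $\ell$ of the centre. Since $V\le V_s(\pi r/a)^2$ there, $\epsilon'/V_s\le(\pi\ell/a)^2+o(1)$. As $\ell$ is arbitrary, $\mu/V_s\to0$ and $S(\mu)=2\sqrt s\,[1-o(1)]$.

In this limit, the exponential suppression predicted in Ref. [2] is therefore proved at every filling, with the saddle energy in place of the full depth. When $\mu$ is a finite fraction of $V_s$, the exponent must be replaced by Eq. (4).

For a MoSe$_2$/WSe$_2$ bilayer twisted by $1^\circ$, we take the parameters of Ref. [2]: $m=0.84\,m_0$, $a=19$ nm and $V_0=110$ meV. Then $E_R=1.24$ meV and $V_s=97.8$ meV. At $n=10^{11}$ cm$^{-2}$ we have $T_0=1.65$ K. Equations (4), (7) and (8) give the following upper bounds.

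| $\mu/V_s$ | $S(\mu)$ | $f_s$ at $T=0$ | $T_{BKT}$ |
|---|---|---|---|
| 0.25 | 11.9 | $1.3\times10^{-3}$ | 2.3 mK |
| 0.30 | 11.0 | $4.0\times10^{-3}$ | 7.0 mK |
| 0.40 | 9.2 | $3.2\times10^{-2}$ | 56 mK |
| 0.50 | 7.5 | 0.22 | 0.38 K |

To locate $\mu$, put one exciton per well in the orbital $(1-r^2/\ell^2)^2$, with $\ell=5$ nm. Its kinetic energy is $20\kappa/3\ell^2=12.1$ meV. Its potential energy is at most $V_s\pi^2\ell^2/6a^2<11.2$ meV.

The dipole moment and permittivity of Ref. [2] give $v\le480$ meV nm$^3/|x|^3$. Bounding every separation from below by $|R_i-R_j|-2\ell$, the interaction energy is at most 2.5 meV per exciton. The filling is $n/n'=0.313$, so Eq. (17) gives $\mu<38$ meV $<0.4V_s$ for $T\le T_0$.

Hence $T_{BKT}\le56$ mK, whatever correlations the excitons develop. The signatures reported at several kelvin in directly stacked bilayers [18] cannot come from an equilibrium superfluid if those samples are described by such a potential. For the shallow potentials of devices with an hBN spacer [19], our bounds give no useful restriction beyond $T_0$.

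Our results have three limitations.

- They are upper bounds and do not prove that a superfluid exists. The exponent is shown to be optimal only within Gross–Pitaevskii theory, and an insulating state can lie far below the bound.
- The constants in Result 2 are crude, and its hypothesis requires longer periods than that of the $1^\circ$ device. The numbers above rest on Result 1 and the Nelson–Kosterlitz relation.
- Equation (1) leaves out the internal structure of the excitons, any attraction between them, and non-equilibrium effects.

*Conclusion* – Repulsion screens the moiré potential, but it cannot improve tunnelling beyond the action at the chemical potential. In a deep lattice with $\mu$ below the saddle energy, the zero-temperature stiffness is exponentially small. Coherence is then short-ranged at every temperature above an exponentially small threshold. Equilibrium exciton superfluidity at sizeable temperatures thus requires a shallow or short-period moiré potential, or a chemical potential that approaches the saddle energy.
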